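# The rationals are not universally definable in Zilber's field: a proof by specialization

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Zilber's field $\mathbb B$ [Z, BK] is the unique exponential field of cardinality $2^{\aleph_0}$ with the following properties.

1. It is algebraically closed of characteristic $0$, and $\exp$ maps onto $\mathbb B^\times$.
2. The kernel of $\exp$ is $\tau\mathbb Z$, with $\tau$ transcendental.
3. $\delta(x):=\operatorname{td}(x,e^x)-\operatorname{ldim}_{\mathbb Q}(x)\ge0$ for every finite tuple $x$.
4. Every rotund, additively and multiplicatively free variety $V\subseteq\mathbb G_a^n\times\mathbb G_m^n$ of dimension $n$ has a point $(x,e^x)$ generic over any given finite set.
5. The exponential-algebraic closure of a finite set is countable.

As in [K2], formulas are in the language of rings with $\exp$ and have no parameters.

**Theorem 1.** *$\mathbb Q$ is not definable in $\mathbb B$ by a universal formula.*

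**Previous work.** Marker [Mar] proved the analogue for complex exponentiation. Theorem 1 is the main theorem of Kirby [K2], and his is the only proof I know. It constructs two fields in the Kirby–Zilber class ECF, one with a nonstandard kernel, and uses the following assertion.

> **(H)** Every field in ECF is elementarily equivalent to $\mathbb B$.

In [K2], (H) is said to hold unconditionally, but no proof is given. In [KZ, Theorem 1.3] it is derived from the Zilber–Pink conjecture for tori (CIT), which as far as I know is open.

**What is new.** We prove Theorem 1 by specializing one finitely generated ring. The proof uses no nonstandard models, no saturation and no chains of semistrong extensions. It uses neither (H) nor any result of [KZ].

An element $t\in\mathbb B$ is *exponentially transcendental* if $\delta(x)\ge1$ for every finite tuple $x$ containing $t$. Such elements exist by property 5, and they are not rational. So Theorem 1 follows by applying the next theorem to the negation of a universal definition of $\mathbb Q$.

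**Theorem 2.** *Let $t\in\mathbb B$ be exponentially transcendental. Every existential formula true of $t$ is true of some rational number.*

The idea is as follows. Sending $t$ to a rational forces some linear relations among the witnesses of the formula. We impose the matching multiplicative relations on their exponentials. We then check, modulo the square of a prime, that no other relations appear.

Section 4 compares this with Kirby's route and is not needed for the proof. It shows that (H) *implies* the Zilber–Pink conjecture for tori, so the earlier proof is conditional. To my knowledge, the proof here is the first unconditional one. Section 4 also shortens Kirby's argument to half a page for a reader who grants (H).

## 2. Tools

We quote four general theorems, none of which concerns definability. The deepest is (D), which is used once, to find a point over a finite field.

**(A) Universality of $\mathbb B$** ([BK, Theorem 5.9]; see also [Man, Theorem 12.1]). *Let $A$ be a finitely generated additive subgroup of a field $F$ of characteristic $0$. Let $E:A\to F^\times$ be a homomorphism with infinite cyclic kernel. Suppose $\operatorname{td}(x,E(x))\ge\operatorname{ldim}_{\mathbb Q}(x)$ for all tuples $x$ from $A$. Then some field embedding $\iota:\mathbb Q(A,E(A))\to\mathbb B$ satisfies $\iota\circ E=\exp\circ\,\iota$ on $A$.*

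The sources take the domain to be a $\mathbb Q$-vector space. To reduce to that case, take a basis of $A$ whose first element has a multiple generating the kernel. Choose compatible systems of roots of the values of $E$ on this basis, using primitive roots of unity for the first element. This extends $E$ to $\mathbb QA$ with the same kernel.

**(B) Ax's theorem** [A, Theorem 3]. *Let $\Delta$ be a set of derivations of a field of characteristic $0$, with constant field $C$. Suppose $x_1,\dots,x_m$ are $\mathbb Q$-independent modulo $C$, and $\partial y_i/y_i=\partial x_i$ for all $\partial\in\Delta$. Then $\operatorname{td}(x,y/C)\ge m+\operatorname{rank}(\partial x_i)_{\partial,i}$.*

**(C) Hilbert irreducibility** [Sch]. *Finitely many irreducible polynomials in $\mathbb Q(s)[X]$ stay irreducible at $s=N$ for all $N$ in some arithmetic progression.*

**(D) Hrushovski's theorem** ([Hr]; [V, Theorem 0.1]). *Let $U$ be an irreducible variety over $\overline{\mathbb F}_\ell$, and let $g,z:U\to\mathbb A^k$ be dominant. For every large $j$ there is $P\in U(\overline{\mathbb F}_\ell)$ with $z_i(P)=g_i(P)^{\ell^j}$ for all $i$.*

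Fix an exponentially transcendental $t$. Write $\operatorname{dlog}y=dy/y$, and put
$$\omega(x)=\operatorname{dlog}e^x-dx\in\Omega_{\mathbb B/\mathbb Q(t)}.$$
The first lemma is a standard consequence of (B); compare [K1].

**Lemma 3.** *If $x_1,\dots,x_m\in\mathbb B$ are $\mathbb Q$-independent, then the $\omega(x_i)$ are linearly independent.*

*Proof.* Take a counterexample with $m$ minimal, and let $K=\mathbb Q(t,x,e^x)$. From $\delta(t,x)\ge1$ we get $\operatorname{td}(K/\mathbb Q(t))\ge m$. So the space $\Delta$ of $\mathbb Q(t)$-derivations of $K$ annihilating all $\omega(x_i)$ is nonzero. Let $C$ be its constant field.

After a $\mathbb Z$-linear change of basis, $x_1,\dots,x_r\in C$ and the other $x_i$ are $\mathbb Q$-independent modulo $C$. An element of $\Delta$ is determined by its values on $x$. Hence $r<m$, and (B) gives
$$\operatorname{td}(K/C)\ge m-r+\dim\Delta .$$
In $\Omega_{K/C}$ the first $r$ forms vanish, and $\Delta$ is the annihilator of the other $m-r$. The inequality says that these $m-r$ forms are independent there. So any linear relation involves only the first $r$ forms, contradicting minimality. ∎

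The second lemma is Néron's specialization argument [Se, §11.1].

**Lemma 4.** *Let $K_0=\mathbb Q(s,\theta)$ have degree $\rho$ over $\mathbb Q(s)$. Let $\Gamma\subseteq K_0^\times$ be a finitely generated group, and put $S=\mathbb Z[s,\theta,\Gamma]$. For all $N$ in some arithmetic progression, $(S\otimes\mathbb Q)/(s-N)$ is a number field of degree $\rho$ generated by $\theta$, and the image of $\Gamma$ in it has the same rank as $\Gamma$.*

*Proof.* Let $\gamma$ be a maximal multiplicatively independent tuple in $\Gamma$. The group $K_0^\times$ is free abelian modulo torsion. So there is a prime $p>\rho+1$ such that no monomial $\gamma^m$ with $m\not\equiv0\pmod p$ is a $p$-th power in $K_0$.

Apply (C) to the minimal polynomials of $\theta$ and of primitive elements of the finitely many fields $K_0(\sqrt[p]{\gamma^m})$. Discard finitely many $N$. This gives the required number field, and none of these $\gamma^m$ is a $p$-th power in it.

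If the rank dropped, some $\gamma^m$ with $m$ primitive would become a root of unity. Its order would be prime to $p$, since $p-1>\rho$. It would then be a $p$-th power, a contradiction. ∎

## 3. Proof of Theorem 2

Suppose $\mathbb B\models\varphi(t)$, with $\varphi$ existential. Choose a true disjunct, and add witnesses for subterms and inverses. We obtain a finite tuple $w$ such that $\varphi(t)$ follows from polynomial equations over $\mathbb Z$ satisfied by $(t,w,e^w)$. We include $\tau$ in $w$.

It suffices to find a ring homomorphism $\mathbb Z[t,w,e^w]\to\mathbb B$ that sends $t$ into $\mathbb Q$ and commutes with $\exp$ on $w$.

### Step 1. Coordinates

Choose $\mathbb Q(t)$-independent $a'_1,\dots,a'_n\in\mathbb B$ and $D\ge1$ such that $w$ lies in the lattice
$$\Lambda=\bigoplus_{i}\ \bigoplus_{0\le j\le D}\mathbb Z\,t^ja'_i .$$
Consider the forms $\operatorname{dlog}e^{tb}-c\operatorname{dlog}e^b$, where $b$ runs over the $t^ja'_i$ with $j<D$. For $c=t$ they equal $\omega(tb)-t\omega(b)$, so they are independent by Lemma 3. Their minors are polynomials in $c$, so they are also independent for some integer $c$. For this $c$ they equal $\operatorname{dlog}e^{(t-c)b}$.

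Put $s=1/(t-c)$ and $a_i=(t-c)^Da'_i$. The $s^ja_i$ with $0\le j\le D$ form a basis of $\Lambda$. List those with $j<D$ as $b_1,\dots,b_k$. They span the same lattice as the elements $(t-c)b$ above. Put
$$g_i=e^{b_i},\qquad f_i=e^{sb_i},\qquad \eta_i=\operatorname{dlog}f_i-s\operatorname{dlog}g_i=\omega(sb_i)-s\,\omega(b_i).$$
By the choice of $c$ and by Lemma 3, each of the two families
$$(\operatorname{dlog}g_1,\dots,\operatorname{dlog}g_k),\qquad(\eta_1,\dots,\eta_k,\omega(a_1),\dots,\omega(a_n))\tag{1}$$
is linearly independent.

For each integer $N$, division by $s-N$ gives
$$\Lambda=\bigoplus_i\mathbb Za_i\ \oplus\ L_N,\qquad\text{where } L_N=\bigoplus_i\mathbb Z(s-N)b_i.\tag{2}$$
We will send $s$ to an integer $N$. This kills $L_N$, so we must also impose $f_i=g_i^N$.

### Step 2. A finitely generated ring

Let $K=\mathbb Q(s,\Lambda,e^\Lambda)$. Let $K_0=\mathbb Q(s,\theta)$ be the algebraic closure of $\mathbb Q(s)$ in $K$. Put $\Lambda_0=\{x\in\Lambda:e^x\in K_0\}$, which is a direct summand of $\Lambda$. Apply Lemma 4 to $\Gamma=e^{\Lambda_0}$, obtaining $\rho$, $S$ and a progression $\mathcal P$. Choose three tuples:

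- $u$, a $K_0$-basis of $K_0\Lambda$ taken from $\Lambda$;
- $y$, the exponentials of a basis of a complement of $\Lambda_0$ in $\Lambda$;
- $v$ in $K^\times$, such that $(\eta,\operatorname{dlog}v)$ is a basis of $\Omega_{K/\mathbb Q(s)}$.

The integer translates of each $v_i$ are multiplicatively independent modulo $K_0^\times$. So, after adding integers to the $v_i$, the tuple $(y,v)$ is multiplicatively independent modulo $K_0^\times$. Its divisors on a normal projective model of $K/K_0$ are then independent. Taking residues shows that $(\operatorname{dlog}y,\operatorname{dlog}v)$ is linearly independent over $K_0$.

Let $R\subseteq K$ be generated by $S,t,\Lambda,e^\Lambda,1/\tau$ and the $v_i^{\pm1}$. After inverting finitely many elements, we may assume:

- **(R1)** $R$ is smooth over $\mathbb Z[s]$, and $\Omega_{R/\mathbb Z[s]}$ is free on $(\eta,\operatorname{dlog}v)$.
- **(R2)** Both families in (1) are independent at every point of $\operatorname{Spec}R$.
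- **(R3)** On each component of each geometric fibre over $\mathbb Z[s]$, the functions $u$ are linearly independent over the ground field, and so are the forms $(\operatorname{dlog}y,\operatorname{dlog}v)$.

For (R2), invert a nonzero maximal minor of each family. For (R3), use the derivations dual to the basis in (R1). Their constant field in $K$ is $K_0$. So each of the two $K_0$-independent families has a nonzero Wronskian, that is, a maximal minor of the matrix of iterated derivatives of its coordinates. Invert these two Wronskians.

The image of $\operatorname{Spec}R$ in $\operatorname{Spec}\mathbb Z[s]$ is open and nonempty. So we can choose an integer $N_0$ with $N_0+1\in\mathcal P$, and an odd prime $\ell$ not dividing the modulus of $\mathcal P$, such that
$$R_1=R/(\ell,\,s-N_0)\neq0 .$$
Fix an irreducible component $Y$ of $\operatorname{Spec}(R_1\otimes\overline{\mathbb F}_\ell)$.

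### Step 3. A test for multiplicative relations

We use a lift of Frobenius modulo $\ell^2$, as in Buium's work [B].

Put $R_2=R/(\ell^2,s-N_0)$, $z_i=f_ig_i^{-N_0}$ and $\xi=(z,v)$. On $R_2$ we have $\operatorname{dlog}z_i=\eta_i$. By (R1), $R_2$ is étale over the polynomial ring $(\mathbb Z/\ell^2)[\xi]$. So the $\ell$-th power map of $R_1$ lifts uniquely to an endomorphism $\Phi$ of $R_2$ with $\Phi(\xi_i)=\xi_i^\ell$. Define a homomorphism $\psi:R_2^\times\to(R_1,+)$ by
$$\Phi(\varepsilon)=\varepsilon^\ell\,(1+\ell\,\psi(\varepsilon)).$$

**Claim.** *Let $\Lambda_1=\Lambda_0+L_{N_0}+\ell\Lambda$. If $x\in\Lambda\setminus\Lambda_1$, then $\psi(e^x)$ is not constant on $Y$.*

*Proof.* Write $\operatorname{dlog}e^x=\sum\alpha_i\operatorname{dlog}\xi_i$ with $\alpha_i\in R_2$. Apply $\Phi$ and divide by $\ell$. On $R_1$ this gives
$$d\psi(e^x)=\sum(\alpha_i^\ell-\alpha_i)\operatorname{dlog}\xi_i .$$
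Suppose $\psi(e^x)$ is constant on $Y$. Then each $\alpha_i$ is a constant in $\mathbb F_\ell$ on $Y$. Since $z_i=e^{(s-N_0)b_i}$, we may subtract an element of $L_{N_0}$ from $x$ so that $\operatorname{dlog}e^x$ is an $\mathbb F_\ell$-combination of the $\operatorname{dlog}v_i$ on $Y$.

Write $e^x=\gamma\prod y_i^{m_i}$ with $\gamma\in\Gamma$. Since $d\gamma=0$, (R3) shows that $\ell$ divides every $m_i$. So $x\in\Lambda_1$. ∎

Let $\kappa$ be the field with $\ell^{\rho!}$ elements. Let $U$ be the set of points $P$ of $Y$ such that

- **(U1)** the $u_i(P)$ are linearly independent over $\kappa$;
- **(U2)** $\psi(e^x)(P)\notin\kappa$ for all $x\in\Lambda\setminus\Lambda_1$.

These are finitely many nonvanishing conditions, because $\psi(e^x)$ depends only on $x$ modulo $\ell\Lambda$. By (R3) and the Claim, $U$ is open and dense in $Y$.

### Step 4. The specialization

The maps $g,z:U\to\mathbb A^k$ are dominant, by (R2). By (D), there are a large $j\ge2$ with $N:=N_0+\ell^j\in\mathcal P$ and a point $P\in U$ with $z(P)=g(P)^{\ell^j}$. In other words, the units $z'_i=f_ig_i^{-N}$ all equal $1$ at $P$.

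Let $O=W(\overline{\mathbb F}_\ell)$ be the completed maximal unramified extension of $\mathbb Z_\ell$, with Frobenius automorphism $\sigma$. Choose $\nu_i\in O$, algebraically independent over $\mathbb Q$, and congruent modulo $\ell^2$ to the roots of unity lifting $v_i(P)$. This is possible because cosets of $\ell^2O$ are uncountable.

By (R1), $R/(s-N)$ is étale over $\mathbb Z[z',v]$. So Hensel's lemma lifts $P$ to a ring homomorphism
$$\pi:R\to O,\qquad \pi(s)=N,\quad\pi(z'_i)=1,\quad\pi(v_i)=\nu_i .$$
By Lemma 4, elements of $\pi(S)$ have degree at most $\rho$ over $\mathbb Q$. Hence they lie in $O_0=W(\kappa)$.

Since $j\ge2$, $\pi$ induces a map $R_2\to O/\ell^2$. Each $\pi(\xi_i)$ is a root of unity modulo $\ell^2$; for $z_i$ this holds because $\pi(z_i)=\pi(g_i)^{\ell^j}$. So $\sigma\pi$ and $\pi\Phi$ agree on $\xi$, and they also agree modulo $\ell$. By étaleness they agree on $R_2$. Thus, for $x\in\Lambda$,
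$$\sigma(\pi(e^x))\,/\,\pi(e^x)^{\ell}\equiv1+\ell\,\psi(e^x)(P)\pmod{\ell^2}.\tag{3}$$

### Step 5. Embedding in $\mathbb B$

We check the hypotheses of (A) for $A=\pi(\Lambda)$.

*The exponential is well defined.* By (U1), the $\pi(u_i)$ are linearly independent over $O_0$. By Lemma 4, $\pi(\theta)\in O_0$ has degree $\rho$. So the $\pi(\theta^mu_i)$ with $0\le m<\rho$ are $\mathbb Q$-independent.

The $a_i$ are independent $\mathbb Q(s)$-combinations of the $\theta^mu_i$. As $N$ is large, the coefficient matrix is defined and keeps its rank at $s=N$. Hence the $\pi(a_i)$ are $\mathbb Q$-independent. By (2), the kernel of $\pi$ on $\Lambda$ is exactly $L_N$. Since $\pi(e^x)=1$ for $x\in L_N$, the rule
$$E(\pi(x))=\pi(e^x)$$
defines a homomorphism $E:A\to O^\times$.

*Its kernel is infinite cyclic.* Let $G$ be the group of $x\in\Lambda$ such that some positive power of $\pi(e^x)$ lies in $O_0$. It contains $\Lambda_0+L_N$, and $\Lambda/G$ is torsion-free.

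The group $O^\times$ is the product of its roots of unity and the torsion-free group $1+\ell O$. So for $x\in G$, the second component of $\pi(e^x)$ is fixed by $\sigma^{\rho!}$ and lies in $O_0$. Since $\sigma(\zeta)=\zeta^\ell$ for roots of unity, the left side of (3) lies in $O_0$. Thus $\psi(e^x)(P)\in\kappa$, and (U2) gives
$$G\subseteq\Lambda_1=\Lambda_0+L_N+\ell\Lambda .$$
It follows that $G=\Lambda_0+L_N+\ell G$. So $\Lambda_0+L_N$ has finite index in $G$.

The kernel of $x\mapsto\pi(e^x)$ lies in $G$ and contains $L_N$. It meets $\Lambda_0$ in a group of rank one, because $\Gamma\cong\Lambda_0/\mathbb Z\tau$ and $\pi$ preserves the rank of $\Gamma$. So $\ker E$ has rank at most one. It contains $\pi(\tau)\ne0$ and lies in the lattice $A$, so it is infinite cyclic.

*The Schanuel inequality holds.* Let $F$ be the fraction field of $\pi(R)$. Consider the map
$$\Omega_{R/\mathbb Z[s]}\otimes_RF\longrightarrow\Omega_{F/\mathbb Q}.$$
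It kills the $\eta_i$ and sends the $\operatorname{dlog}v_i$ to the independent forms $\operatorname{dlog}\nu_i$. So its kernel is spanned by the $\eta_i$. By (R2), the images of the $\omega(a_i)$ are independent.

Thus the additive map $x\mapsto\operatorname{dlog}E(x)-dx$ sends a basis of $A$ to independent forms. It therefore does the same to any $\mathbb Q$-independent $x_1,\dots,x_m\in A$. These $m$ forms come from the field $\mathbb Q(x,E(x))$, so that field has transcendence degree at least $m$.

Now (A) gives an embedding $\iota$. On $\mathbb Z[t,w,e^w]$, the map $\iota\pi$ commutes with $\exp$ on $w$ and sends $t$ to $c+1/N$. Hence $\mathbb B\models\varphi(c+1/N)$. This proves Theorems 2 and 1. ∎

## 4. Comparison with the route through (H)

A field $M$ is in ECF if it satisfies properties 1 and 4 together with:

- **(2′)** $\ker=\tau Z(M)$, where the ring $Z(M)=\{r:r\ker\subseteq\ker\}$ is elementarily equivalent to $\mathbb Z$ and $\tau$ is transcendental over it;
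- **(3′)** $\operatorname{td}(x,e^x/\ker)\ge\operatorname{ldim}_{\mathbb Q}(x/\ker)$ for all finite tuples $x$.

By [KZ, Theorem 1.1], which is unconditional, there is $M\in\mathrm{ECF}$ with $Z(M)$ $\aleph_0$-saturated. Fix one.

**Proposition 5.** *Assume (H). Let $W\subseteq\mathbb G_m^n$ be a variety over $\overline{\mathbb Q}$. Then the points of $W$ lying in algebraic subgroups of codimension greater than $\dim W$ are contained in finitely many proper algebraic subgroups. In particular, Pink's form of the Zilber–Pink conjecture holds for such $W$.*

*Proof.* Replacing $W$ by the union of its conjugates, we may assume it is defined over $\mathbb Q$. Call $x\in M^n$ *unlikely* if $e^x\in W$ and some matrix over $Z(M)$ of rank $\dim W+1$ maps $x$ to a tuple from $\ker$. For such $x$,
$$\operatorname{td}(x,e^x/\ker)\le(n-\dim W-1)+\dim W<n .$$
By (3′), $m\cdot x\in\ker$ for some nonzero standard $m\in\mathbb Z^n$. So any infinite $N$ witnesses in $M$ the following first-order sentence:

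> There is $N\in Z$ such that every unlikely $x$ satisfies $m\cdot x\in\ker$ for some nonzero $m\in Z^n$ with all $|m_i|\le N$.

By (H), the sentence holds in $\mathbb B$. There $Z=\mathbb Z$, and the sentence is the assertion. ∎

**A short proof of Theorem 1 from (H).** We follow Kirby's plan of finding $F\subseteq M$ in ECF and an element $q\in F$ that is rational only in $M$. An archimedean bound replaces his implicit-function argument, and one inequality replaces his three lemmas on good subspaces.

By saturation, choose $q\in\operatorname{Frac}Z(M)$ infinitely close to a transcendental real number. The ordered field $\mathbb Q(q)$ is archimedean. So an element of $Z(M)$ algebraic over it is bounded, hence standard. By (2′), the field $k_0=\mathbb Q(\tau,q)^{\mathrm{alg}}$ meets $\ker$ in $\tau\mathbb Z$.

Call a finite tuple $x$ *tight* if it is $\mathbb Q$-independent over $\ker$ and $\operatorname{td}(x,e^x/k_0)\le|x|$. For tight $x$, (3′) shows that $K_x=k_0(x,e^x)^{\mathrm{alg}}$ is algebraically independent from $\ker$ over $k_0$. So $K_x\cap\ker=\tau\mathbb Z$. Write $\langle x,\tau\rangle$ for the $\mathbb Q$-span. Then $x$ stays tight when we append any of:

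- an element of $K_x\setminus\langle x,\tau\rangle$;
- a logarithm of an element of $K_x^\times\setminus\exp\langle x,\tau\rangle$;
- a tuple $x'$ with $(x',e^{x'})$ generic over $K_x$ in a variety over $K_x$ as in property 4.

In each case the transcendence degree grows by at most the number of new entries. Linear independence over $\ker$ follows, respectively, from $K_x\cap\ker=\tau\mathbb Z$, from $\exp(\mathbb Q\ker)=\exp(\mathbb Q\tau)$, and from multiplicative freeness.

Start with the empty tuple and carry out all these countably many tasks in $\omega$ steps. The union $F=\bigcup K_x=\bigcup\langle x,\tau\rangle$ satisfies properties 1, 2 and 4, and inherits (3′). So $F\in\mathrm{ECF}$.

By (H), a universal definition of $\mathbb Q$ in $\mathbb B$ would define the ratios of kernel elements in both $M$ and $F$. It would hold of $q$ in $M$, hence in $F$. But in $F$ these ratios are standard rationals, and $q$ is transcendental. ∎
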